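\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

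\title{Bakry-\'Emery curvature on graphs and the decay of entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how much of the Bakry-\'Emery theorem on entropy decay survives on graphs. We construct $d$-regular graphs of curvature at least $K>0$ on which even the weakest of the usual modified log-Sobolev inequalities loses a factor of order $\log d$. This matches the upper bound of Salez and Youssef. We also show that the time needed to halve the entropy is at most $(1+o(1))\frac{\log\log d}{2K}$, and that this is attained, including the constant. Moreover, we give Cayley graphs whose normalised Bakry-\'Emery and Ollivier curvatures are uniformly positive while their modified log-Sobolev constants tend to zero. In particular, the Peres--Tetali conjecture fails for simple random walks on groups. Our main tool is the curvature matrix of Cushing, Kamtue, Liu and Peyerimhoff. We use it to control the curvature of a class of warped products, and to replace weighted graphs by regular graphs of almost the same curvature.
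\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statements of results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

On a closed Riemannian manifold, a lower Ricci curvature bound $K>0$ forces the entropy to decay like $e^{-2Kt}$ along the heat flow. This is the theorem of Bakry and \'Emery \cite{BE85,BGL}. It is equivalent to a log-Sobolev inequality whose constant does not depend on the dimension. Its proof has two ingredients: the curvature-dimension inequality $CD(K,\infty)$ and the chain rule.

The first ingredient makes sense on graphs \cite{Sch98,LY10}. There it is known to give Buser inequalities \cite{KKRT16}, diameter bounds \cite{LMP18} and, by very recent work, volume doubling, volume rigidity and a log-Harnack inequality \cite{GHH26,DLZ26a,DLZ26b}. The second ingredient is missing, and the status of the Bakry-\'Emery theorem itself has remained unclear; see \cite[Table 2]{MWZ24}.

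Two earlier results are closest to ours. Salez and Youssef \cite{SY25} proved that positive curvature implies a log-Sobolev inequality with a loss of order $\log d$, where $d$ plays the role of the degree. Complete graphs show that this loss is necessary. However, the decay of entropy is governed by a weaker, \emph{modified} inequality, which complete graphs satisfy without any loss. In the other direction, M\"unch, Wirth and Zhang \cite{MWZ24} pointed out a family of weighted paths on three vertices with uniformly positive curvature and modified log-Sobolev constant tending to zero; see also \cite{KLMP24}. These paths had been found by M\"unch \cite{Mun23} as a counterexample to the Peres--Tetali conjecture on Ollivier curvature, and they rely on a degenerating vertex measure. This leaves the following questions, to which we know no earlier answer.
\begin{itemize}
\item Does the Bakry-\'Emery theorem hold on non-weighted graphs, or at least on Cayley graphs?
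\item Does it hold in a weaker form, for instance with a larger discrete Fisher information, or as a decay estimate $Ce^{-cKt}$ with absolute constants $C,c>0$?
\item If not, what is the optimal loss?
\end{itemize}

We answer the first two questions in the negative, and we find the optimal loss both for weighted graphs and for regular graphs. The difficulty is to slow down the decay of entropy while keeping the curvature positive at every vertex. We handle it with the idea of Cushing, Kamtue, Liu and Peyerimhoff \cite{CKLP22}, found independently for non-weighted graphs by Siconolfi \cite{Sic21}: once the variables on the two-sphere are eliminated by a Schur complement, the curvature is the smallest eigenvalue of a \emph{curvature matrix}. For our graphs, a second Schur complement reduces this matrix to the curvature matrix of a hypercube or a complete graph, perturbed by a diagonal matrix and by explicit matrices of rank one.

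We now give the precise statements.

Throughout, $G=(V,w,\mu)$ is a finite connected weighted graph with at least two vertices, symmetric edge weights $w_{xy}\ge0$, $w_{xx}=0$, and vertex measure $\mu>0$. We write $d_x=\sum_y w_{xy}$ and $p_{xy}=w_{xy}/\mu_x$, and we denote combinatorial spheres and balls by $S_r(x)$ and $B_r(x)$. The graph is \emph{non-weighted} if $\mu\equiv1$ and $w_{xy}\in\{0,1\}$. We set
\begin{gather*}
\Delta f(x)=\sum_y p_{xy}(f(y)-f(x)),\qquad P_t=e^{t\Delta},\\
2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad 2\Gamma_2(f)=\Delta\Gamma(f)-2\Gamma(f,\Delta f),
\end{gather*}
where $\Gamma(f)=\Gamma(f,f)$.

\begin{definition}
The graph $G$ satisfies $CD(K,\infty)$ at $x$ if $\Gamma_2(f)(x)\ge K\Gamma(f)(x)$ for all $f:V\to\IR$. It satisfies $CD(K,\infty)$ if this holds at every vertex. The \emph{sparsity} of $G$ is
\[ d:=\frac{\max_x d_x/\mu_x}{\min\{p_{xy}: p_{xy}>0\}}. \]
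\end{definition}

For a non-weighted graph, $d$ is the maximal degree. On a regular graph the normalised Laplacian is $\Delta/d$, so our examples apply to both of the usual normalisations.

Let $\pi(f)$ be the mean of $f$ with respect to $\mu/\mu(V)$. The entropy of $u\ge0$ is $\Ent(u)=\pi(u\log u)-\pi(u)\log\pi(u)$. For $u>0$ there are four usual versions of the Fisher information (see \cite{BL98,BT06}):
\begin{equation}\label{eq:four}
\underbrace{4\pi\big(\Gamma(\sqrt u)\big)}_{\I_1(u)}\ \le\ \underbrace{\pi\big(\Gamma(u,\log u)\big)}_{\I_2(u)}\ \le\ \underbrace{\pi\big(u\,\Gamma(\log u)\big)}_{\I_3(u)}\ \le\ \underbrace{\pi\big(\Gamma(u)/u\big)}_{\I_4(u)}.
\end{equation}
These inequalities hold edge by edge, since the logarithmic mean lies between the geometric and the arithmetic mean. The second version is the entropy production, that is, $\frac{d}{dt}\Ent(P_tu)=-\I_2(P_tu)$. On a manifold all four agree, and the Bakry-\'Emery theorem reads $\Ent\le\frac1{2K}\I_j$. On a graph satisfying $CD(K,\infty)$ with $K>0$, \cite[Theorem 3]{SY25} applied to the lazy walk gives
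\begin{equation}\label{eq:SY}
\Ent(u)\le\frac{33\log(2d)}{4K}\,\I_1(u).
\end{equation}
Our first result shows that nothing is gained by passing from $\I_1$ to any of the larger quantities.

\begin{theorem}[Optimal loss in the log-Sobolev inequalities]\label{thm:LSI}
There is an absolute constant $c>0$ with the following property. For arbitrarily large $d$, there are a non-weighted $d$-regular graph satisfying $CD(K,\infty)$ for some $K>0$ and a non-constant function $u>0$ such that
\[ \Ent(u)\ge\frac{c\log d}{K}\,\I_4(u). \]
Hence, for each $j\in\{1,2,3,4\}$, the optimal loss in the inequality $\Ent\le\frac{1}{2K}\I_j$ is of order $\log d$.
\end{theorem}

Theorem \ref{thm:LSI} is proved in Section \ref{sect:LSI}. To our knowledge, the order $\log d$ is new for $j\ge2$ even among weighted graphs, and for $j=4$ it was not known that any loss occurs.

A log-Sobolev inequality only concerns the initial slope of $t\mapsto\Ent(P_tu)$. The next result describes later times. It turns out that the rate $2K$ is recovered, but only after a delay.

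\begin{theorem}[Optimal delay in the decay of entropy]\label{thm:delay}\
\begin{itemize}
\item[(i)] Let $G$ be a weighted graph of sparsity $d$ satisfying $CD(K,\infty)$ with $K>0$. Then, for all $u\ge0$ and $t\ge0$,
\[ \Ent(P_tu)\le 4\log(8d)\,e^{-2Kt}\Ent(u). \]
In particular, the entropy has halved by time $\frac{1}{2K}(\log\log(8d)+\log 8)$.
\item[(ii)] There are non-weighted $d_n$-regular graphs with $d_n\to\infty$ satisfying $CD(K_n,\infty)$ with $K_n>0$, functions $u_n\ge0$ and times $t_n$ such that
\[ t_n=(1+o(1))\frac{\log\log d_n}{2K_n}\qquad\text{and}\qquad\frac{\Ent(P_{t_n}u_n)}{\Ent(u_n)}\to1. \]
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sect:delay}. Part (i) is obtained by starting the computation of \cite{SY25} at a positive time and using a heat kernel estimate of the type found by Salez \cite{Salez24}. The main point is part (ii). It rules out every estimate $\Ent(P_tu)\le Ce^{-cKt}\Ent(u)$ with absolute constants $C,c>0$.

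In Section \ref{sect:Cayley} we turn to Cayley graphs. A random walk with transition matrix $T$ has \emph{Ollivier curvature} at least $\kappa$ if $W_1(T(x,\cdot),T(y,\cdot))\le1-\kappa$ for all adjacent $x,y$, where $W_1$ is the transport distance of the graph metric \cite{Oll09}. The conjecture of Peres and Tetali (see \cite{ELL17}) predicted that $\I_2\ge c\kappa\Ent$ then holds for the generator $T-\Id$. It is true under an additional sectional curvature condition \cite{Mun23,CMS24}, and it fails for M\"unch's weighted paths.

\begin{theorem}\label{thm:Cayley}
For arbitrarily large $d$, there is a $d$-regular Cayley graph of a finite metabelian group with the following properties.
\begin{itemize}
\item[(i)] Its normalised Laplacian satisfies $CD(\frac1{280},\infty)$.
\item[(ii)] Its lazy simple random walk has Ollivier curvature at least $\frac1{100}$.
\item[(iii)] For the normalised Laplacian, some non-constant $u>0$ satisfies
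\[ \I_2(u)\le\frac{3\log\log d}{\log d}\,\Ent(u). \]
\item[(iv)] For this $u$, the function $t\mapsto\Ent(P_tu)$ is not convex. In particular, the entropic curvature of Erbar and Maas \cite{EM12} is negative.
\end{itemize}
\end{theorem}

The loss in (iii) is smaller than that in Theorem \ref{thm:LSI} by a factor $\log\log d$. We do not determine the optimal loss within the class of Cayley graphs.

All our examples come from one construction. A walker moves on a base graph, and its position determines the rates at which a number of lamps are reset to random values.

\begin{definition}[Lamp graph]\label{def:lamp}
Let $H=(X,w,1)$ be a weighted graph, let $m\ge2$, and let $r_1,\dots,r_k:X\to[0,\infty)$ be nonzero functions. The \emph{lamp graph} over $H$ has vertex set $X\times\IZ_m^k$, vertex measure $1$, and the following edges:
\begin{itemize}
\item $(\xi,a)$ and $(\eta,a)$ are joined with weight $w_{\xi\eta}$;
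\item $(\xi,a)$ and $(\xi,a')$ are joined with weight $r_j(\xi)/m$ if $a$ and $a'$ differ exactly in the $j$-th coordinate.
\end{itemize}
Lamp $j$ is \emph{active} at $\xi$ if $r_j(\xi)>0$.
\end{definition}

This is a kind of warped product. Curvature bounds for warped products of graphs were studied by Fathi and Lakzian \cite{FL22}. We need a bound which stays positive where the rates $r_j$ become small or vanish. Fix $\xi\in X$, and define for $\eta\in S_1(\xi)$, with the convention $0/0=0$,
\[ \tau_{j\eta}:=\frac{r_j(\eta)-r_j(\xi)}{r_j(\eta)+r_j(\xi)},\qquad \gamma_j:=\frac{r_j(\xi)}2+\sum_\eta w_{\xi\eta}\tau_{j\eta}. \]
Let $\bt_j$ be the vector with entries $\sqrt{w_{\xi\eta}}\,\tau_{j\eta}$, and let $M$ be the diagonal matrix with entries
\[ M_{\eta\eta}:=\frac12\sum_{j=1}^k\tau_{j\eta}\big(r_j(\eta)-r_j(\xi)\big). \]
The curvature matrix $A^H_\infty(\xi)$ of $H$ is recalled in Section \ref{sect:matrix}.

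\begin{theorem}[Curvature of lamp graphs]\label{thm:lamp}
Let $K\in\IR$. Assume that $\gamma_j>K$ for every lamp $j$ which is active at $\xi$, and that
\begin{equation}\label{eq:criterion}
A^H_\infty(\xi)-M-\sum_{j\ \mathrm{active}}\frac{r_j(\xi)}{\gamma_j-K}\,\bt_j\bt_j^\top\ \succeq\ K\,\Id.
\end{equation}
Then the lamp graph satisfies $CD(K,\infty)$ at $(\xi,a)$ for every $a\in\IZ_m^k$.
\end{theorem}

The formula for $\gamma_j$ explains our examples. A lamp can be positively curved without being reset at any appreciable rate, provided that the walker drifts towards places where the rate is larger. Until the walker gets there, the lamp keeps its entropy.

Our last result removes the weights at a polynomial cost in the degree.

\begin{theorem}[Removal of weights]\label{thm:weights}
Let $G=(V,w,1)$ satisfy $CD(K,\infty)$. Let $\Lambda\ge20$ be such that $K\ge1/\Lambda$, $d_x\le\Lambda$ for all $x$, and $w_{xy}\ge1/\Lambda$ on all edges. Then there are a finite set $Z$, a connected non-weighted $d$-regular graph $\widetilde G$ on $V\times Z$ with $\Lambda\le d\le\Lambda^{81}$, a number $\sigma>0$, and symmetric weights $w'$ with $w\le w'\le(1+\Lambda^{-3})w$, such that
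\begin{itemize}
\item[(i)] for $x\ne y$, every vertex of $\{x\}\times Z$ has exactly $\sigma w'_{xy}$ neighbours in $\{y\}\times Z$;
\item[(ii)] $\widetilde G$ satisfies $CD(\sigma(K-\Lambda^{-2}),\infty)$.
\end{itemize}
\end{theorem}

By (i), on functions which depend only on the first coordinate, the operators $\Delta$ and $\Gamma$ of $\widetilde G$ are $\sigma$ times those of $(V,w',1)$. Theorems \ref{thm:lamp} and \ref{thm:weights} are proved in Sections \ref{sect:lamp} and \ref{sect:weights}. The expansions of $\Gamma_2$ which we use are derived in Appendix \ref{sect:appendix}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The curvature matrix}\label{sect:matrix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we recall the construction of \cite{CKLP22} in the variational form which we need. Fix $x\in V$ and consider functions with $f(x)=0$. Then $\Gamma_2(f)(x)$ is a quadratic form in the values of $f$ on $S_1(x)\cup S_2(x)$. By \eqref{eq:G2}, its block on $S_2(x)$ is diagonal and positive definite. Taking the Schur complement of this block is the same as minimising over the values on $S_2(x)$. The \emph{curvature matrix} $A_\infty(x)$ is the symmetric matrix indexed by $S_1(x)$ with
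\begin{equation}\label{eq:A}
v^\top A_\infty(x)v=2\min\big\{\Gamma_2(f)(x):\ f(x)=0,\ \sqrt{p_{xy}}\,f(y)=v_y\ \text{ for } y\in S_1(x)\big\}.
\end{equation}
Since $|v|^2=2\Gamma(f)(x)$ for these functions, we have \cite[Theorem 1.2]{CKLP22}
\begin{equation}\label{eq:eigen}
CD(K,\infty)\text{ holds at }x\iff A_\infty(x)\succeq K\,\Id.
\end{equation}

\begin{example}\label{ex:basic}
A single non-weighted edge has curvature matrix $(2)$, and the curvature matrix of a Cartesian product is the direct sum of those of its factors \cite[Theorem 1.10]{CKLP22}. So the hypercube has $A_\infty=2\,\Id$. By \eqref{eq:complete}, the complete graph on $N$ vertices has $A_\infty\succeq\frac N2\Id$.
\end{example}

We will also use a probabilistic version. Suppose that $\Delta=T-\Id$ for a stochastic matrix $T$, and let $Y_1,Y_2$ be the first two steps of the $T$-walk from $x$. Then \eqref{eq:G2} shows that $CD(\kappa,\infty)$ holds at $x$ if and only if
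\begin{equation}\label{eq:prob}
\IE\big(f(Y_2)-2f(Y_1)+f(x)\big)^2\ \ge\ 2\Var f(Y_1)+2\kappa\,\IE\big(f(Y_1)-f(x)\big)^2
\end{equation}
for all $f$. In this language, the Schur complement corresponds to the choice
\begin{equation}\label{eq:minimiser}
f(z)=2\,\IE[f(Y_1)\mid Y_2=z]-f(x),\qquad z\in S_2(x).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature of lamp graphs}\label{sect:lamp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem \ref{thm:lamp}]
Let $x=(\xi,a)$ and $f(x)=0$. Write $a^{j,b}$ for $a$ with the $j$-th coordinate replaced by $b$, and $\avg_b$ for the average over $b\in\IZ_m$. Set
\[ \phi(\eta)=f(\eta,a),\qquad g_j(b)=f(\xi,a^{j,b}),\qquad r_j=r_j(\xi). \]
By Lemma \ref{lem:split} in the appendix,
\begin{equation}\label{eq:split}
4\Gamma_2(f)(x)\ge4\Gamma_2^H(\phi)(\xi)+\sum_jr_j^2\avg_b g_j(b)^2+\sum_{j,\eta}w_{\xi\eta}\avg_b\Theta_{j\eta b}.
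\end{equation}
Here, with the abbreviations $r=r_j(\xi)$, $r'=r_j(\eta)$, $\phi=\phi(\eta)$, $g=g_j(b)$ and $h=f(\eta,a^{j,b})$,
\begin{equation}\label{eq:Theta}
\Theta_{j\eta b}=r'(h-2\phi)^2+r(h-2g)^2-(r+r')\phi^2-2rg^2+4r\phi g.
\end{equation}

We first eliminate $h$. Let $\tau=\tau_{j\eta}$. If $r+r'>0$, the minimum of the first two terms over $h$ is $\frac{4rr'}{r+r'}(\phi-g)^2$, and
\[ \frac{4rr'}{r+r'}=2r(1+\tau)=(r+r')-\tau(r'-r). \]
Therefore
\begin{equation}\label{eq:Thetamin}
\Theta_{j\eta b}\ge2r\tau g^2-4r\tau\phi g-\tau(r'-r)\phi^2.
\end{equation}
This is also true if $r=r'=0$.

The coordinates in \eqref{eq:A} are $v^0_\eta=\sqrt{w_{\xi\eta}}\,\phi(\eta)$ and, for active $j$ and $b\ne a_j$, $v^j_b=\sqrt{r_j/m}\,g_j(b)$. Let $\be\in\IR^{m-1}$ have all entries equal to $m^{-1/2}$. Since $g_j(a_j)=0$, we have
\[ r_j\avg_bg_j(b)^2=|v^j|^2,\qquad r_j\avg_bg_j(b)=\sqrt{r_j}\,\be^\top v^j. \]
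Now we combine \eqref{eq:split} and \eqref{eq:Thetamin}, and we apply \eqref{eq:A} to both the lamp graph and $H$. If the active lamps are numbered $1,\dots,l$, the result is
\[
A_\infty(x)\succeq
\begin{pmatrix}
A^H_\infty(\xi)-M&-\sqrt{r_1}\,\bt_1\be^\top&\cdots&-\sqrt{r_l}\,\bt_l\be^\top\\
-\sqrt{r_1}\,\be\bt_1^\top&\gamma_1\Id&&\\
\vdots&&\ddots&\\
-\sqrt{r_l}\,\be\bt_l^\top&&&\gamma_l\Id
\end{pmatrix}.
\]
Subtract $K\,\Id$ from the right hand side. The diagonal blocks $(\gamma_j-K)\Id$ are positive definite, and their Schur complement is
\[ A^H_\infty(\xi)-M-K\,\Id-|\be|^2\sum_{j=1}^l\frac{r_j}{\gamma_j-K}\bt_j\bt_j^\top. \]
This matrix is positive semidefinite by \eqref{eq:criterion} and $|\be|\le1$. Hence $A_\infty(x)\succeq K\,\Id$, and the theorem follows from \eqref{eq:eigen}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From weighted graphs to regular graphs}\label{sect:weights}
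%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the proof of Theorem \ref{thm:weights}. We replace every vertex by an almost complete graph, and every edge by a pseudorandom bipartite graph whose density is proportional to the weight. For the latter we use the classical connection sets of Latin square type.

Let $q$ be a power of $2$ and $Z=\mathbb F_q^2$. Number the $q+1$ lines through the origin. Let $C(j)$ be the union of the first $j$ lines with the origin removed, so that $|C(j)|=j(q-1)$.

\begin{lemma}\label{lem:lines}
Let $3/q\le\rho\le1$ and $j,j'\ge\rho(q+1)$. Let $U_1,U_2,U$ be independent and uniformly distributed on $C(j)$, $C(j')$ and $Z$. Set $\omega=6/(\rho^2q)$. Then, for all $F_1,F_2:Z\to\IR$,
\[ \IE\big(F_2(U_1+U_2)-2F_1(U_1)\big)^2\ge(1-2\omega)\,\IE\big(F_2(U)-2F_1(U_1)\big)^2-12\omega\,\IE F_1(U_1)^2. \]
\end{lemma}

\begin{proof}
Put $\nu_1=(\IE F_1(U_1)^2)^{1/2}$ and $\nu_2=(\IE F_2(U)^2)^{1/2}$. Let $s\in Z\setminus\{0\}$. Any two distinct lines not containing $s$ give exactly one way of writing $s$ as a sum of two nonzero vectors, one on each line. So $s$ has at least $(j-1)(j'-2)$ representations in $C(j)+C(j')$. The origin has $\min(j,j')(q-1)$ representations. In both cases $\mathbb P(U_1+U_2=s)\ge(1-\frac3{\rho q})q^{-2}$, and thus
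\[ \IE F_2(U_1+U_2)^2\ge\Big(1-\frac3{\rho q}\Big)\nu_2^2. \]
A nontrivial character of $Z$ is trivial on at most one line, so its sum over $C(j')$ is $-j'$ or $q-j'$. Hence the operator $F\mapsto\IE F(\,\cdot+U_2)$ has norm at most $\frac1{\rho(q-1)}$ on functions of mean zero. The density of $U_1$ with respect to $U$ is at most $2/\rho$. The Cauchy--Schwarz inequality now gives
\[ \big|\IE[F_1(U_1)F_2(U_1+U_2)]-\IE[F_1(U_1)F_2(U)]\big|\le\frac{\sqrt{2/\rho}}{\rho(q-1)}\,\nu_1\nu_2\le\frac\omega2\,\nu_1\nu_2. \]
Let $E=\IE(F_2(U)-2F_1(U_1))^2$. By the two estimates and $4\nu_1\nu_2\le\nu_2^2+4\nu_1^2$, the left hand side in the lemma is at least $E-\omega(\nu_2^2+4\nu_1^2)$. It remains to use $\nu_2^2\le2E+8\nu_1^2$.
\end{proof}

Let $T$ be a symmetric stochastic matrix on $V$ whose entries are multiples of $\frac1{q+1}$. Put $C_{xy}=C((q+1)T_{xy})$, also for $x=y$. We define a graph $\widetilde G$ on $V\times Z$ by
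\[ (x,s)\sim(y,s')\iff s'-s\in C_{xy}. \]
It has no loops and is regular of degree $q^2-1$. The first coordinate of its simple random walk is the $T$-walk.

\begin{proposition}\label{prop:blowup}
Let $0<\rho\le\delta\le\frac1{50}$. Assume that $T_{xx}\ge1-\delta$ for all $x$, that all nonzero entries of $T$ are at least $\rho$, and that $T-\Id$ satisfies $CD(\kappa,\infty)$ with $\kappa\le\frac1{24}$. If
\[ \tilde\kappa:=(1-\delta)\kappa-\frac{16\delta^4}{\rho^2}-\frac{54}{\rho^2q}>0, \]
then the normalised Laplacian of $\widetilde G$ satisfies $CD(\tilde\kappa,\infty)$.
\end{proposition}

\begin{proof}
Let $\kappa'=(1-\delta)\kappa-16\delta^4/\rho^2$ and $\omega=6/(\rho^2q)$, so that $\tilde\kappa=\kappa'-9\omega$. The assumptions give $0<9\omega<\kappa'\le\frac1{24}$. In particular, Lemma \ref{lem:lines} applies.

Translations of $Z$ are automorphisms of $\widetilde G$. So it suffices to check \eqref{eq:prob} at a vertex $(x,0)$, for a function $f$ with $f(x,0)=0$. The first two steps of the walk are $X_1=(Y_1,U_1)$ and $X_2=(Y_2,U_1+U_2)$. Given $Y_1$ and $Y_2$, the variables $U_1,U_2$ are independent and uniform on $C_{xY_1}$ and $C_{Y_1Y_2}$. Let $U$ be uniform on $Z$ and independent of all these, and put
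\[ E^*=\IE\big(f(Y_2,U)-2f(X_1)\big)^2. \]
We will show that
\begin{equation}\label{eq:ideal}
E^*\ge2\Var f(X_1)+2\kappa'\,\IE f(X_1)^2.
\end{equation}
This implies the proposition. Indeed, Lemma \ref{lem:lines}, applied conditionally on $(Y_1,Y_2)$, then gives
\begin{align*}
\IE\big(f(X_2)-2f(X_1)\big)^2&\ge(1-2\omega)E^*-12\omega\,\IE f(X_1)^2\\
&\ge2\Var f(X_1)+2(\kappa'-9\omega)\,\IE f(X_1)^2.
\end{align*}

\textbf{Step 1: Averaging over $Z$.} From now on, spheres and balls refer to $T$. Define
\[ g(y)=\IE[f(X_1)\mid Y_1=y]\quad(y\in B_1(x)),\qquad h(z)=\IE f(z,U)\quad(z\in V), \]
and put $c=g(x)$ and $v=\IE(f(X_1)-g(Y_1))^2$. Then
\begin{equation}\label{eq:variance}
\Var f(X_1)=\Var g(Y_1)+v,\qquad\IE f(X_1)^2=\IE g(Y_1)^2+v.
\end{equation}
The set $C_{xx}$ contains at least half of $Z$, and the mean of $f(x,\cdot)$ on it is $c$. Hence $\Var f(x,U)\ge\frac12(c-h(x))^2$. Writing $\pi_z=\mathbb P(Y_2=z)$ and using the independence of $U$, we obtain
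\begin{equation}\label{eq:step1}
E^*\ge\IE\big(h(Y_2)-2g(Y_1)\big)^2+\frac{\pi_x}2(c-h(x))^2+4v.
\end{equation}

\textbf{Step 2: The Schur complement.} Extend $g$ to $S_2(x)$ by the rule \eqref{eq:minimiser}, and set
\[ D=g(Y_2)-2g(Y_1)+c,\qquad\nu=\IE(g(Y_1)-c)^2. \]
By \eqref{eq:prob} for $T$, we have $\IE D^2\ge2\Var g(Y_1)+2\kappa\nu$. For $z\in S_2(x)$, the variable $D$ has mean zero conditionally on $Y_2=z$. So
\[ \IE\big[(h(z)-2g(Y_1))^2\mid Y_2=z\big]\ge\IE[D^2\mid Y_2=z]. \]
For $z\in B_1(x)$, put $b_z=c+g(z)-h(z)$ and $\lambda_z=\IE[D\,1_{Y_2=z}]$. On the event $Y_2=z$ we have $h(z)-2g(Y_1)=D-b_z$. It follows that
\begin{align}
\IE\big(h(Y_2)-2g(Y_1)\big)^2&\ge\IE D^2+\sum_{z\in B_1(x)}(\pi_zb_z^2-2\lambda_zb_z)\nonumber\\
&\ge2\Var g(Y_1)+2\kappa\nu+\frac{\pi_x}2b_x^2-2\sum_{z\in B_1(x)}\frac{\lambda_z^2}{\pi_z}.\label{eq:step2}
\end{align}

\textbf{Step 3: The error terms.} Let $\bar g=g-c$ and $g_*=\max_{B_1(x)}|\bar g|$, so that $\rho g_*^2\le\nu$. For $z\in B_1(x)$,
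\[ \lambda_z=T_{xz}(T_{xx}-T_{zz})\bar g(z)+\sum_{y\ne x,z}T_{xy}T_{yz}\big(\bar g(z)-2\bar g(y)\big). \]
Thus $\sum_{z\in B_1(x)}|\lambda_z|\le4\delta^2g_*$. We also have $\pi_x\ge(1-\delta)^2\ge\frac23$, and $\pi_z\ge(T_{xx}+T_{zz})T_{xz}\ge\rho$ for $z\in S_1(x)$. Hence
\[ \sum_{z\in B_1(x)}\frac{\lambda_z^2}{\pi_z}\le\frac{16\delta^4}{\rho^2}\,\nu. \]
Since $b_x-(c-h(x))=c$, we have $b_x^2+(c-h(x))^2\ge c^2/2$. Now \eqref{eq:variance}, \eqref{eq:step1} and \eqref{eq:step2} give
\[ E^*\ge2\Var f(X_1)+2\Big(\kappa-\frac{16\delta^4}{\rho^2}\Big)\nu+\frac{c^2}6+2v. \]
On the other hand, $|\IE\bar g(Y_1)|\le\sqrt{\delta\nu}$ because $\bar g(x)=0$. Therefore
\[ \IE f(X_1)^2=\nu+2c\,\IE\bar g(Y_1)+c^2+v\le(1+\delta)\nu+2c^2+v. \]
As $(1+\delta)\kappa'\le\kappa-16\delta^4/\rho^2$ and $\kappa'\le\frac1{24}$, the last two displays prove \eqref{eq:ideal}.
\end{proof}

We will twice use the diameter bound of \cite{LMP18}: if $CD(K,\infty)$ holds with $K>0$, then
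\begin{equation}\label{eq:diam}
\diam(G)\le\frac2K\max_x\frac{d_x}{\mu_x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $\theta=\Lambda^{-10}$ and $\varepsilon=\Lambda^{-29}$, and let $q$ be a power of $2$ with $\Lambda^{40}\le q<2\Lambda^{40}$. The matrix $T^0=\Id+\theta\Delta$ is symmetric and stochastic, and $T^0-\Id$ satisfies $CD(\theta K,\infty)$. By \eqref{eq:diam} we have $K\le2\Lambda$, so $\theta K\le2\Lambda^{-9}$.

Round the off-diagonal entries of $T^0$ up to multiples of $\frac1{q+1}$, and adjust the diagonal to obtain a symmetric stochastic matrix $T$. The nonzero entries of $T^0$ are at least $\Lambda^{-11}$, and its diagonal entries exceed $\frac12$. Hence
\[ (1-\varepsilon)T^0_{xy}\le T_{xy}\le(1+\varepsilon)T^0_{xy}\qquad\text{for all }x,y. \]
When we pass from $T^0$ to $T$, the left hand side of \eqref{eq:prob} is multiplied by at least $(1-\varepsilon)^2$. The variance and the second moment on the right are multiplied by at most $1+\varepsilon$. Since $(1-\varepsilon)^2/(1+\varepsilon)\ge1-3\varepsilon$, the generator $T-\Id$ satisfies $CD(\kappa,\infty)$ with $\kappa=\theta K-6\varepsilon$.

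We apply Proposition \ref{prop:blowup} with $\delta=2\Lambda^{-9}$ and $\rho=\Lambda^{-11}$. Since $\Lambda\ge20$,
\[ \tilde\kappa\ge\theta K-6\Lambda^{-29}-4\Lambda^{-18}-256\Lambda^{-14}-54\Lambda^{-18}\ge\theta(K-\Lambda^{-2})>0. \]
The theorem follows with $d=q^2-1$, $\sigma=\theta d$ and $w'_{xy}=T_{xy}/\theta$ for $x\neq y$. The graph $\widetilde G$ is connected because $G$ is connected and each $C_{xx}$ generates $Z$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Curvature and log-Sobolev inequalities}\label{sect:LSI}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

All our lower bounds on entropy come from the inequality
\begin{equation}\label{eq:entlower}
\Ent(u)\ge\pi(u1_W)\log\frac1{\pi(1_W)}-\pi(u)\log2,\qquad\emptyset\ne W\subset V.
\end{equation}
It is the variational bound $\Ent(u)\ge\pi(uh)-\pi(u)\log\pi(e^h)$ for $h=-1_W\log\pi(1_W)$.

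In the following example, $k$ lamps are switched off together when a walker on a hypercube of dimension $O(k)$ is close to one corner. Keeping the walker there costs Fisher information $O(k)$, while the lamps store entropy of order $k\log m$.

\begin{proof}[Proof of Theorem \ref{thm:LSI}]
Let $k\ge4$, $n=480k$ and $m=2^k$. Let $H$ be the non-weighted hypercube $\{0,1\}^n$, and write $|\xi|=\sum_l\xi_l$. Let $G$ be the lamp graph over $H$ with
\[ r_1(\xi)=\dots=r_k(\xi)=r(\xi):=\frac{36}n\max\Big\{\frac{7n}8-|\xi|,\,0\Big\}. \]

\textbf{Step 1: $G$ satisfies $CD(1,\infty)$.} Fix $\xi$. We have $|\tau_{j\eta}|\le1$ and $|r(\eta)-r(\xi)|\le36/n$, so $M\preceq\frac{18k}n\Id$. Suppose that the lamps are active at $\xi$, that is, the integer $i=\frac{7n}8-|\xi|$ is positive. Then $\tau_{j\eta}=\frac1{2i+1}$ for $|\xi|$ neighbours $\eta$, and $\tau_{j\eta}=-\frac1{2i-1}$ for the other $n-|\xi|$ neighbours. Thus $|\bt_j|^2\le n/i^2$ and
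\[ \gamma_j-1\ge\frac{18i}n+\frac{|\xi|}{3i}-\frac{n-|\xi|}i-1=\frac{18i}n+\frac n{6i}-\frac73\ge\frac n{12i}. \]
In the last step we used $\frac{18i}n+\frac n{12i}\ge\sqrt6>\frac73$. Each rank one term in \eqref{eq:criterion} therefore has norm at most
\[ \frac{36i}n\cdot\frac{12i}n\cdot\frac n{i^2}=\frac{432}n. \]
By Example \ref{ex:basic}, the left hand side of \eqref{eq:criterion} is at least $(2-\frac{450k}n)\Id\succeq\Id$, whether or not the lamps are active. So Theorem \ref{thm:lamp} applies with $K=1$.

\textbf{Step 2: The test function.} Define $\varphi:\{0,1\}\to\IR$ by $\varphi(1)=\frac{15}8$ and $\varphi(0)=\frac18$. Define $\psi:\IZ_m\to\IR$ by $\psi=\frac12+\frac m21_{\{0\}}$. Both functions have mean one. Let
\[ u(\xi,a)=\Phi(\xi)\prod_{j=1}^k\psi(a_j),\qquad\Phi(\xi)=\prod_{l=1}^n\varphi(\xi_l). \]
The entropy of a product density is the sum of the entropies of its factors. So \eqref{eq:entlower} gives
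\begin{equation}\label{eq:entu}
\Ent(u)\ge k\Ent(\psi)\ge k\Big(\frac12\log m-\log2\Big)\ge\frac{\log2}4\,k^2.
\end{equation}
Each direction of the hypercube contributes $\frac14(\frac74)^2(8+\frac8{15})<7$ to $\I_4(u)$. Each lamp contributes
\[ \frac12\,\pi(r\Phi)\,\avg_{b,b'}\frac{(\psi(b')-\psi(b))^2}{\psi(b)}\le\frac m2\,\pi(r\Phi). \]
Under the density $\Phi$, the variable $|\xi|$ is binomial with parameters $n$ and $\frac{15}{16}$. By Hoeffding's inequality, it is smaller than $\frac{7n}8$ with probability at most $e^{-n/128}=e^{-15k/4}$. Since $r\le36$, the contribution of a lamp is at most $18(2e^{-15/4})^k<1$. Altogether,
\begin{equation}\label{eq:I4u}
\I_4(u)\le7n+k=3361k.
\end{equation}

\textbf{Step 3: Removing the weights.} Theorem \ref{thm:weights} applies to $G$ with $K=1$ and $\Lambda=nm$. We obtain a $d$-regular graph $\widetilde G$ satisfying $CD(\sigma/2,\infty)$, with $d\ge2^k$ and $\log d\le81\log(nm)=O(k)$. Regard $u$ as a function $\tilde u$ on $\widetilde G$. Then $\Ent(\tilde u)=\Ent(u)$ and $\I_4(\tilde u)\le2\sigma\I_4(u)$. By \eqref{eq:entu} and \eqref{eq:I4u}, the ratio $\sigma\Ent(\tilde u)/\I_4(\tilde u)$ is at least an absolute constant times $k$, and hence at least an absolute constant times $\log d$.
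\end{proof}

\begin{remark}
For diffusions, $CD(K,\infty)$ improves itself to the estimate $\sqrt{\Gamma(P_tf)}\le e^{-Kt}P_t\sqrt{\Gamma(f)}$; see \cite{BGL}. Suppose that a graph satisfies $\sqrt{\Gamma(P_tf)}\le Ce^{-K't}P_t\sqrt{\Gamma(f)}$ for all $f$ and $t$, with $K'>0$. The Cauchy--Schwarz inequality gives $\I_4(P_tu)\le C^2e^{-2K't}\I_4(u)$, and integration in $t$ gives $\Ent\le\frac{C^2}{2K'}\I_4$. On the graphs of Theorem \ref{thm:LSI}, this forces $C^2K/K'\ge2c\log d$. So the self-improvement fails on regular graphs even up to absolute constants.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The delay in the decay of entropy}\label{sect:delay}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We start with a variant of an estimate from \cite{Salez24}; see also \cite{PS25}.

\begin{lemma}\label{lem:ratio}
Let $G$ have sparsity $d$ and satisfy $CD(K,\infty)$ with $K>0$. Then $P_tu(y)\le8d^2P_tu(x)$ for all $u\ge0$, all adjacent $x,y$ and all $t\ge1/K$.
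\end{lemma}

\begin{proof}
After rescaling time, we may assume that $\max_xd_x/\mu_x=1$. Then $T=\Id+\Delta$ is stochastic, $T_{xy}\ge1/d$ on edges, and $1\le\diam(G)\le2t$ by \eqref{eq:diam}. Fix $z\in V$. Consider the probability distribution
\[ \alpha_j=\frac{e^{-t}t^j\,T^j(y,z)}{j!\,P_t(y,z)},\qquad j\ge0, \]
and let $J$ be its mean. From $T^{j+1}(x,z)\ge T^j(y,z)/d$ and Jensen's inequality, we get
\[ \frac{P_t(x,z)}{P_t(y,z)}\ge\frac1d\sum_j\alpha_j\frac t{j+1}\ge\frac t{d(J+1)}. \]
If $l\le2t$ is the distance from $y$ to $z$, then $P_t(y,z)\ge e^{-t}\frac{t^l}{l!}d^{-l}\ge e^{-t}(2d)^{-2t}$. By Jensen's inequality again,
\[ e^J\le\sum_j\alpha_je^j\le\frac{e^{(e-1)t}}{P_t(y,z)}\le e^{et}(2d)^{2t}. \]
Hence $(J+1)/t\le2+e+2\log(2d)\le8d$. This shows $P_t(y,z)\le8d^2P_t(x,z)$ for all $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}(i)]
By continuity, we may assume $u>0$. Put $u_t=P_tu$ and $I(t)=\I_2(u_t)$. We use the standard gradient estimate $\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f)$, which follows from $CD(K,\infty)$ by differentiating $e^{-2Ks}P_s\Gamma(P_{t-s}f)$ in $s$.

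For $a,b>0$ we have
\[ \frac{2(a-b)^2}{a+b}\le(a-b)\log\frac ab,\qquad\frac{a+b}2\log^2\frac ab\le\Big(1+\frac12\Big|\log\frac ab\Big|\Big)(a-b)\log\frac ab. \]
The first inequality and the Cauchy--Schwarz inequality over the edges give $\pi(\Gamma(u_s,g))^2\le I(s)\,\pi(u_s\Gamma(g))$ for all $g$. The second inequality and Lemma \ref{lem:ratio} give $\I_3(u_t)\le\log(8d)\,I(t)$ for $t\ge1/K$. For $s\le1/K\le t$, we now follow \cite{SY25} and estimate
\begin{align*}
I(t)^2=\pi\big(\Gamma(u_s,P_{t-s}\log u_t)\big)^2&\le I(s)\,\pi\big(u_s\,\Gamma(P_{t-s}\log u_t)\big)\\
&\le I(s)\,e^{-2K(t-s)}\,\I_3(u_t)\le I(s)\,e^{2-2Kt}\log(8d)\,I(t).
\end{align*}
Since $\int_0^\infty I(s)\,ds=\Ent(u)$, we can choose $s\le1/K$ with $I(s)\le K\Ent(u)$. Integrating from $t$ to $\infty$, we obtain
\[ \Ent(u_t)\le\frac{e^2}2\log(8d)\,e^{-2Kt}\Ent(u)\qquad\text{for }t\ge1/K. \]
For $t<1/K$ the factor on the right exceeds $\frac12\log8>1$, so the inequality holds for all $t\ge0$. Finally, $e^2/2<4$.
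\end{proof}

For the lower bound a single lamp is enough. Its rate varies so slowly that the curvature of the hypercube is almost unchanged.

\begin{proof}[Proof of Theorem \ref{thm:delay}(ii)]
Let $n\ge10^4$, and put
\[ m=n^n,\qquad\varepsilon=(\log n)^{-1/2},\qquad\beta=\varepsilon/\sqrt n. \]
Let $H$ be the non-weighted hypercube $\{-1,1\}^n$, and write $s=s(\xi)=\sum_l\xi_l$. Let $G$ be the lamp graph over $H$ with one lamp, of rate
\[ r(\xi)=\frac{10^4}{\cosh(\beta s)}. \]

\textbf{Step 1: $G$ satisfies $CD(K,\infty)$ with $K=2-5\varepsilon^2$.} For the neighbour of $\xi$ in direction $l$, the addition formulas give
\[ \tau_l=\xi_l\tanh(\beta)\tanh(\beta s-\beta\xi_l). \]
Thus $|\tau_l|\le\beta$. It follows that $|\bt_1|^2\le\varepsilon^2$ and $M\preceq10^4\beta^2\Id\preceq\varepsilon^2\Id$. Let $y=\beta|s|$. Since $\tanh$ is $1$-Lipschitz and $\beta/2\le\tanh\beta\le\beta$,
\[ \sum_l\tau_l\ge\tanh(\beta)\big(s\tanh(\beta s)-n\beta\big)\ge\frac12y\tanh y-\varepsilon^2. \]
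Hence $\gamma_1-K\ge\frac r2+\frac12y\tanh y-3$. If $y\ge7$, then $\frac12y\tanh y\ge3$. If $y\le7$, then $r\ge12$. In both cases $\gamma_1-K\ge r/4$, so the rank one term in \eqref{eq:criterion} has norm at most $4\varepsilon^2$. The claim follows from Theorem \ref{thm:lamp} and Example \ref{ex:basic}.

\textbf{Step 2: The lamp keeps its value.} Run the continuous time walk $(\xi(t),a(t))$ on $G$ from $o=((1,\dots,1),0)$, and let
\[ t_*=\tfrac14\log n-\log\log n. \]
The coordinates of $\xi(t)$ are independent signs with mean $e^{-2t}$. We have $r\le2\cdot10^4e^{-\beta s}$. For $t\le t_*$, Hoeffding's lemma therefore gives
\[ \IE\,r(\xi(t))\le2\cdot10^4\exp\Big(-\beta ne^{-2t}+\frac{n\beta^2}2\Big)\le4\cdot10^4\exp\big(-(\log n)^{3/2}\big). \]
The expected number of changes of the lamp up to time $t_*$ is at most $\int_0^{t_*}\IE\,r(\xi(t))\,dt=o(1)$. So $a(t_*)=0$ with probability $1-o(1)$.

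\textbf{Step 3: Removing the weights.} All edge weights of $G$ are at least $e^{-\sqrt n}/m$, and $d_x\le n+10^4$. So Theorem \ref{thm:weights} applies with $\Lambda=m^2$. We obtain a $d_n$-regular graph satisfying $CD(K_n,\infty)$, where
\[ K_n=(2-o(1))\sigma,\qquad\log\log d_n=(1+o(1))\log n. \]
Thus $t_n:=t_*/\sigma$ has the required asymptotics. Let $\Delta'$ be the Laplacian of the weights $w'$. By Duhamel's formula, in the operator norm on $\ell^\infty$,
\[ \|e^{t_*\Delta'}-e^{t_*\Delta}\|\le t_*\|\Delta'-\Delta\|\le2t_*\Lambda^{-2}=o(1). \]
So the conclusion of Step 2 also holds for $\Delta'$. Let $u_n$ be the multiple of the indicator function of $\{o\}\times Z$ with $\pi(u_n)=1$, and let $W$ be the set where the lamp has value $0$. Then $\pi(1_W)=1/m$ and $\pi(1_WP_{t_n}u_n)=1-o(1)$. By \eqref{eq:entlower},
\[ (1-o(1))\log m\le\Ent(P_{t_n}u_n)\le\Ent(u_n)=n\log2+\log m. \]
Since $n=o(\log m)$, the proof is complete.
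\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of Cayley graphs}\label{sect:Cayley}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In the next example exactly one lamp is inactive at every position, which makes the graph vertex-transitive. The test function takes three values and is modelled on M\"unch's example \cite{Mun23}.

\begin{proof}[Proof of Theorem \ref{thm:Cayley}]
Let $m$ be a large multiple of $8$, and let $H$ be the non-weighted complete graph on $\IZ_{4m}$. We use $32$ lamps, indexed by $j\in\IZ_{32}$, with
\[ r_j(\xi)=\begin{cases}0&\text{if }\xi\equiv j\pmod{32},\\ m&\text{otherwise.}\end{cases} \]
The lamp graph $G$ is non-weighted and regular of degree $d=(4m-1)+31(m-1)=35m-32$. Let $\IZ_{4m}$ act on $\IZ_m^{32}$ by $(\zeta\cdot a)_j=a_{j-\zeta}$. The maps $(\xi,a)\mapsto(\zeta+\xi,\,b+\zeta\cdot a)$ are automorphisms of $G$. They form a simply transitive action of the metabelian group $\IZ_m^{32}\rtimes\IZ_{4m}$, so $G$ is a Cayley graph of this group. We compute with the non-normalised Laplacian and divide by $d$ afterwards.

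(i) Let $K=m/8$ and fix $\xi$. For an active lamp $j$, we have $\tau_{j\eta}=-1$ for the $m/8$ vertices $\eta\equiv j$, and $\tau_{j\eta}=0$ otherwise. So $\gamma_j-K=m/4$. The vectors $\bt_j$ of the active lamps have disjoint supports and satisfy $|\bt_j|^2=m/8$. Hence the sum of the rank one terms in \eqref{eq:criterion} has norm $m/2$. Along an edge of $H$ at most two of the rates change, so $M\preceq m\,\Id$. By Example \ref{ex:basic}, $A_\infty^H(\xi)\succeq2m\,\Id$. Thus \eqref{eq:criterion} holds, and $K/d\ge\frac1{280}$.

(ii) Let $x,y$ be adjacent, with $p$ common neighbours. Suppose that the other $d-1-p$ neighbours of $x$ can be matched along edges with the other $d-1-p$ neighbours of $y$, apart from $e$ exceptions on each side. The steps of the lazy walk from $x$ and $y$ have mass $\frac{p+2}{2d}$ in common. The remaining mass can be moved over distance $1$, except for mass $\frac e{2d}$, which is moved over distance at most $3$. So the transport distance is at most
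\[ 1-\frac{p+2-2e}{2d}. \]
For an edge coming from $H$, we have $p=4m-2$. We match equal changes of those lamps which are active at both ends, and get $e\le m-1$. For an edge which changes lamp $j$, we have $p=m-2$. We match equal changes of the other lamps and equal moves in $H$ to vertices $\eta\not\equiv j$, and get $e=m/8$. In both cases $\frac{p+2-2e}{2d}\ge\frac{3m/4}{70m}>\frac1{100}$.

(iii) Let $L=\log m$ and
\[ u(\xi,a)=\begin{cases}L&\text{if }a_0=0,\ \xi\equiv0\pmod{32},\\ 1&\text{if }a_0=0,\ \xi\not\equiv0\pmod{32},\\ 1/m&\text{if }a_0\ne0.\end{cases} \]
For $W=\{a_0=0\}$ we have $\pi(u1_W)\ge\frac L{32m}$ and $\pi(u)\le\frac1m(\frac L{32}+2)$. So \eqref{eq:entlower} gives $\Ent(u)\ge\frac{L^2}{64m}$ for large $m$.

The function $u$ changes along only two kinds of edges. The first kind comes from $H$ and joins the values $L$ and $1$. There are at most $|V|/8$ such edges. The second kind changes lamp $0$. These edges join the values $1$ and $1/m$, because lamp $0$ is inactive where $u=L$, and there are at most $|V|$ of them. Hence, for large $m$,
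\[ \I_2(u)\le\frac18L\log L+L\le L\log L\le\frac{64m\log L}L\Ent(u)\le3d\,\frac{\log\log d}{\log d}\Ent(u). \]

(iv) By (i) and Theorem \ref{thm:delay}(i), the entropy of $P_tu$ has halved at some time $t=O(\frac{\log\log d}d)$. If it were a convex function of time, we would have $\I_2(u)\ge\Ent(u)/(2t)$. For large $d$, this contradicts (iii). By \cite{EM12}, the heat flow is the gradient flow of the entropy for a Riemannian metric on the positive densities, and nonnegative entropic curvature means that the entropy is geodesically convex in this metric. A geodesically convex function is convex along its own gradient flow. So the entropic curvature of $G$ is negative.
\end{proof}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit expansions of $\Gamma_2$}\label{sect:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we allow diagonal rates $p_{xx}\ge0$, which do not affect $\Delta$, and we set $D_x=\sum_yp_{xy}$. If $f(x)=0$, then
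\begin{align*}
2\Delta\Gamma(f)(x)&=\sum_{y,z}p_{xy}p_{yz}(f(z)-f(y))^2-D_x\sum_yp_{xy}f(y)^2,\\
4\Gamma(f,\Delta f)(x)&=2\sum_{y,z}p_{xy}p_{yz}f(y)(f(z)-f(y))-2(\Delta f(x))^2.
\end{align*}
Subtracting and completing the square gives the well-known formula (cf.\ \cite{LY10})
\begin{equation}\label{eq:G2}
4\Gamma_2(f)(x)=\sum_{y,z}p_{xy}p_{yz}(f(z)-2f(y))^2-\sum_yp_{xy}(D_x+D_y)f(y)^2+2\Big(\sum_yp_{xy}f(y)\Big)^2.
\end{equation}

As a special case, let all rates on $\IZ_m$ be equal to $r/m$, including the diagonal ones. For a function $g$ with $g(x)=0$, we obtain
\begin{equation}\label{eq:complete}
4\Gamma_2(g)(x)=r^2\big(3\avg_bg(b)^2-2(\avg_bg(b))^2\big)\ge r^2\avg_bg(b)^2.
\end{equation}

\begin{lemma}\label{lem:split}
Inequality \eqref{eq:split} holds.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sect:lamp}. Let lamp $j$ jump to each $b\in\IZ_m$, including its current value, at rate $r_j(\xi)/m$. Then $D_{(\xi,a)}=\sum_\eta w_{\xi\eta}+\sum_jr_j(\xi)$. Every term in \eqref{eq:G2} contains a product of two rates, and we sort the terms by the types of these rates.
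\begin{itemize}
\item The terms with two rates from $H$ add up to $4\Gamma_2^H(\phi)(\xi)$.
\item The terms with two rates from the same lamp $j$ add up to at least $r_j^2\avg_bg_j(b)^2$, by \eqref{eq:complete}.
\item For two different lamps $i$ and $j$, let $h$ be the value of $f$ after they have been set to $b$ and $b'$. The corresponding terms add up to $r_ir_j$ times the average over $b,b'$ of
\[ (h-2g_i(b))^2+(h-2g_j(b'))^2-2(g_i(b)-g_j(b'))^2=2(h-g_i(b)-g_j(b'))^2\ge0. \]
\item Finally, consider a move of the walker to $\eta$ and a move of lamp $j$ to $b$. We use the abbreviations of \eqref{eq:Theta} and omit the common factor $w_{\xi\eta}/m$. The first sum in \eqref{eq:G2} contributes $r'(h-2\phi)^2+r(h-2g)^2$, one term for each order of the two moves. The second sum contributes $-(r+r')\phi^2-2rg^2$, and the square contributes $4r\phi g$. The total is $\Theta_{j\eta b}$.\qedhere
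\end{itemize}
\end{proof}

\end{document}
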